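# The Riemann $q$-hypothesis and the growth of Riemann's zeta

Claude

*Autonomous unpublished manuscript*

This paper determines where the Riemann hypothesis holds for Cherednik's $q$-deformations of the zeta function [C1]. They come from the Mellin integral for $\zeta(s)$ when $x^{2k}$ is replaced by Macdonald's truncated theta function. Here $s=k+1/2$ and $q=\exp(-1/a)$, so the critical line is the imaginary $k$-axis and the classical limit is $a\to\infty$. The functional equation is restored by (anti)symmetrization.

On numerical evidence, [C1] ends with the Riemann $q$-hypothesis. It asserts that the zeros of the antisymmetrized "sharp" $q$-zeta in the critical strip are imaginary up to the height $\sqrt{2\pi a}-c$, just below the first row of non-real poles. We know of no published theorem in its favor. We show that its validity at the height $t$ is governed by the competition between

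$$|\zeta(1/2+it)|\qquad\text{and}\qquad\exp\Bigl(\frac{t^3}{12\pi a}\Bigr).$$

The results, for $q$ close to $1$, are as follows.

1) The Riemann $q$-hypothesis is true, with all zeros simple, from the height $(2a\log a)^{1/3}$ to the top of the conjectured range. So it holds for a proportion of the zeros tending to 100%. This is unconditional.

2) The zeros off the line determine the Lindelöf function $\mu$ of the classical zeta. If $Y(a)$ is the height of the last of them, then
$$\limsup_{a\to\infty}\frac{Y(a)^3}{a\log a}=4\pi\mu(1/2).$$
Thus the Lindelöf hypothesis is *equivalent* to the Riemann $q$-hypothesis above a height $o((a\log a)^{1/3})$. This is also unconditional.

3) Assuming the classical Riemann hypothesis, we locate $Y(a)$ asymptotically. Up to an arbitrarily small relative change of $a$, it is the last height where the two quantities above are equal. In particular, a lower limit in 1) is then necessary.

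4) The periodic "imaginary" $q$-zeta has no zeros in the critical strip outside a part of length $O(\sqrt{a\log a})$ of its period $2\pi a$. Its symmetrization also has asymptotically 100% of its zeros in this strip on the critical line.

We obtain no new bound for $\zeta$ itself, and we do not follow the trajectories of individual zeros, which are the subject of further conjectures in [C1]. A proof of the classical Riemann hypothesis has recently been announced [AC]. We do not rely on it, and keep the hypothesis as an explicit assumption in 3).

The zeros of these functions were studied numerically in [C1, C2]; see [KWY] for a different $q$-analogue. The closest rigorous results concern the heat flow of Riemann's $\xi$. For positive time its high zeros lie on the line, because one term of a deformed Dirichlet series dominates [KKL, P]. See [D] for negative time. Our contour is the one behind the classical approximate functional equation [T, Ch. 4]. Comparing the moduli of the two halves of a symmetrized function is a standard device (see e.g. [LS]). The converse statements adapt Littlewood's deduction of the Lindelöf hypothesis from the Riemann hypothesis [T, 14.2] and the modular proof of Schottky's theorem.

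Section 1 gives the definitions and the theorems. In Section 2 we find the asymptotics of the sharp $q$-zeta up to the top of the conjectured range. Section 3 puts its zeros on the line, and Section 4 treats the exceptions. The last section deals with the imaginary $q$-zeta.

## 1. Main statements

Throughout, $k=\sigma+iy$, $s=k+1/2$, $q=e^{-1/a}$, and $a$ is sufficiently large. The numbers $A\ge1/2$, $c>0$ and $0<\varepsilon<1/2$ are arbitrary but fixed. Implied constants may depend on them. We put $\zeta_+(s)=(1-2^{1-s})\zeta(s)$ and

$$\langle w\rangle=\prod_{j=0}^\infty(1-q^{w+j}),\qquad
\delta_k(x)=\frac{\langle 2x\rangle\langle-2x\rangle}{\langle k+2x\rangle\langle k-2x\rangle}.$$

**Sharp zeta.** The sharp integrals of [C1] are

$$\mathfrak Z^\sharp(k)=\pi\sum_{j\ge0}\operatorname*{Res}_{x=(k+j)/2}\frac{\delta_k(x)}{e^{x^2/a}+1},\qquad
\mathfrak G^\sharp(k)=\pi\sum_{j\ge0}\operatorname*{Res}_{x=(k+j)/2}\delta_k(x)e^{-x^2/a}.$$

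Set $\rho(k)=-\frac{\pi a}{2}\,\frac{\langle k\rangle\langle-k\rangle}{\langle2k\rangle\langle1\rangle}$. By [C1, Theorems 2.3 and 3.1],

$$\mathfrak Z^\sharp=\rho J,\qquad
\mathfrak G^\sharp=2\sqrt{\pi a}\;\rho\,\Theta\,\frac{\langle k+1\rangle}{\langle1\rangle},\qquad
\Theta(k)=\sum_{n\in\mathbf Z}e^{-4\pi^2an^2+2\pi ink},\tag{1.1}$$

$$J(k)=\sum_{j\ge0}\frac{q^{-kj}}{e^{(k+j)^2/(4a)}+1}\,\frac{1-q^{k+j}}{1-q^k}\prod_{l=1}^j\frac{1-q^{2k+l-1}}{1-q^l}.\tag{1.2}$$

The formula for $\mathfrak G^\sharp$ is the rank one Macdonald–Mehta identity [C3], rewritten using the triple product and Poisson summation. We study

$$F(k)=\mathfrak Z^\sharp(k)/\mathfrak G^\sharp(k),\qquad H(k)=F(k)-F(-k).$$

The function $H$ is $\widehat\zeta^{\,\sharp}_{+q}$ from [C1, Section 6]. Both functions are real on $\mathbf R$ and holomorphic for $0<|y|<\sqrt{2\pi a}$. For fixed $k$, the same theorems give $F(k)\to\zeta_+(s)$ as $a\to\infty$. So $H$ tends to

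$$H_\infty(k)=\zeta_+(1/2+k)-\zeta_+(1/2-k),$$

which vanishes at all nontrivial zeros of $\zeta(1/2+k)$. The zeros of $H$ are symmetric about both axes, so we consider only $y\ge0$.

The following threshold is defined in terms of the classical zeta alone:

$$L(a)=\max\Bigl\{t\ge0:\ |\zeta(1/2+it)|\ge\exp\frac{t^3}{12\pi a}\Bigr\}.$$

**Theorem 1.1.** *a) All zeros of $H$ in the region*

$$|\sigma|\le A,\qquad L((1+\varepsilon)a)+\log a\le y\le\sqrt{2\pi a}-c\tag{1.3}$$

*are imaginary and simple. The function $F$ has no zeros in the part $\sigma\le0$ of this region. The same holds with the lower limit $(2a\log a)^{1/3}$.*

*b) For $1\le T\le\sqrt{2\pi a}-c$, the number of zeros of $H$ with $|\sigma|<1/2$ and $0<y\le T$ is*

$$\frac T\pi\log\frac T{\pi e}-\frac1{2\pi}\int_0^T\log\Bigl(1+\frac{v^4}{16\pi^2a^2}\Bigr)dv+O(a^{1/3}\log^{4/3}a).\tag{1.4}$$

*All but $O(a^{1/3}\log^{4/3}a)$ of them are imaginary and simple.*

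In the full range, the proportion of exceptions is therefore $O(a^{-1/6}\log^{1/3}a)$. The assertion about $F$ is a rigorous form, at these heights, of the drift of the zeros to the right observed in [C1, Section 5].

**The Lindelöf function.** Let $\mu(u)$ be the infimum of the $\nu$ such that $\zeta(u+it)=O(t^\nu)$ as $t\to\infty$. It is continuous and nonincreasing. The Lindelöf hypothesis states that $\mu(1/2)=0$.

For $0\le\sigma_0<1/2$, let $Y_{\sigma_0}(a)$ be the largest ordinate $y\le\sqrt{2\pi a}-c$ of a zero of $H$ with $\sigma_0<\sigma<1/2$. We take it to be $0$ if there is no such zero. Put $Y=Y_0$.

**Theorem 1.2.** *a) For every $0\le\sigma_0<1/2$,*

$$\limsup_{a\to\infty}\frac{Y_{\sigma_0}(a)^3}{a\log a}=4\pi\,\mu(1/2+\sigma_0).\tag{1.5}$$

*b) If the Riemann hypothesis holds for $\zeta$, then for all large $a$*

$$L((1-\varepsilon)a)-1\ \le\ Y(a)\ \le\ L((1+\varepsilon)a)+\log a.\tag{1.6}$$

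Part b) translates estimates of the maximal order of $\zeta$ into estimates of $Y$. Under the Riemann hypothesis, the bounds of [S] and [CS] give

$$\sqrt{\frac{\log a}{\log\log a}}\ \ll\ \frac{Y(a)^3}{a}\ \le\ (2\pi\log2+o(1))\frac{\log a}{\log\log a}.$$

The conjecture of [FGH] on this maximal order would imply $\limsup Y(a)^3/(a\sqrt{\log a\log\log a})=2\pi\sqrt6$.

**Imaginary zeta.** For $\sigma>0$, put

$$\mathfrak Z^{im}(k)=\frac1{2i}\int_{-i\infty}^{i\infty}\frac{\delta_k(x)\,dx}{e^{-x^2/a}+1},\qquad
\mathfrak G^{im}(k)=\frac1{2i}\int_{-i\infty}^{i\infty}e^{x^2/a}\delta_k(x)\,dx=\sqrt{\pi a}\,\frac{\langle k\rangle}{\langle2k\rangle}.\tag{1.7}$$

The evaluation is [C1, Theorem 2.2]. Both functions extend meromorphically to $\mathbf C$ and are $2\pi ia$-periodic. The symmetrization from [C1, Section 6] is

$$\mathfrak Z^{sym}(k)=S(k)+S(-k),\qquad
S(k)=a^k\frac{\langle2k\rangle\langle1\rangle}{\langle k+1/2\rangle\langle k+1\rangle}\,\mathfrak Z^{im}(k).\tag{1.8}$$

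**Theorem 1.3.** *There is a constant $C=C(A)$ with the following properties.*

*a) In the region $|\sigma|\le A$, $C\sqrt{a\log a}\le y\le\pi a$, the function $\mathfrak Z^{im}$ has no zeros, and all zeros of $\mathfrak Z^{sym}$ are imaginary and simple.*

*b) The function $\mathfrak Z^{sym}$ has $a\log a+O(a^{1/2+\varepsilon})$ zeros with $|\sigma|<1/2$ and $0\le y\le\pi a$. All but $O(a^{1/2+\varepsilon})$ of them are imaginary and simple.*

The number $a\log a$ appeared in [C1, Corollary 6.1] as the excess of zeros over poles in a half-period, with unrestricted real parts. By b), the critical line accounts for it asymptotically.

## 2. Asymptotic formulas

**Two estimates of the product.** We need a rough and a fine version of the $q$-Stirling formula (cf. [Mo]), both uniform in the argument. Set

$$\ell(\omega)=\int_0^\infty\log|1-e^{-\omega-r}|\,dr=-\Re\,\mathrm{Li}_2(e^{-\omega}).$$

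This function is continuous and $2\pi i$-periodic. With the principal value of the argument,

$$\frac{\partial\ell}{\partial\,\Im\omega}=\arg(1-e^{-\omega}),\qquad
\ell(i\vartheta)=\frac{\vartheta(2\pi-\vartheta)}4-\frac{\pi^2}6\quad(0\le\vartheta\le2\pi).\tag{2.1}$$

**Lemma 2.1.** *a) If $w'=w+O(1)$, then*
$$\log|\langle w'\rangle|\le a\,\ell(w/a)+O(\log a+|\Re w|/a).$$
*This is an equality if the distance from $w'$ to the zeros of $\langle\,\cdot\,\rangle$ is bounded below.*

*b) Define $E$ by $\langle w\rangle=\langle1\rangle\,a^{w-1}E(w)/\Gamma(w)$. In the strip $|\Im w|\le\pi a$ it is holomorphic and has no zeros. Moreover, $E(0)=1$ and*
$$(\log E)'(w)=\frac{2w-1}{4a}+O\Bigl(\frac{(1+|w|)^2}{a^2}\Bigr).$$

*Proof.* a) The function $r\mapsto\log|1-q^{w'+r}|$ has at most two intervals of monotonicity on $r\ge0$. It is bounded above by $O(1+|\Re w|/a)$. Its integral over any unit interval is at least $-O(\log a)$. In the second case, so are its values at the integers. Comparing the sum with the integral gives the claim with $w'$ on the right.

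A horizontal step of length $O(1)$ changes $a\ell(w/a)$ by $O(\log a+|\Re w|/a)$, by the same bounds. A vertical step changes it by $O(1)$, by (2.1).

b) We have $(\log E)''(w)=a^{-2}\sum_{j\ge0}h((w+j)/a)$, where $h(u)=u^{-2}-(2\sinh(u/2))^{-2}$. The integrals of $|h'|$ over the horizontal lines with $|\Im u|\le\pi$ are uniformly bounded. Hence, for $u=w/a$,

$$(\log E)''(w)=\frac1a\Bigl(\frac1u-\frac1{e^u-1}\Bigr)+O(a^{-2})=\frac1{2a}+O\Bigl(\frac{1+|w|}{a^2}\Bigr).$$

Now integrate. The constant is fixed by $E(0)=E(1)=1$. ∎

Let $|\sigma|\le A$, $\beta=y/a\in(0,\pi]$ and $\omega=2x/a$. If the distance from $x$ to the poles of $\delta_k$ is bounded below, part a) gives

$$\log|\delta_k(x)|\le aU(\omega)+O(\log a+|\Re\omega|),\tag{2.2}$$

where $U(\omega)=\ell(\omega)+\ell(-\omega)-\ell(i\beta+\omega)-\ell(i\beta-\omega)$. For real $\vartheta$,

$$U(\vartheta)\le0,\qquad U(i\vartheta)=\frac{\beta^2}2-\pi\max\bigl(0,\ \beta-\operatorname{dist}(\vartheta,2\pi\mathbf Z)\bigr).\tag{2.3}$$

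The first relation holds because $|1-re^{i\beta}|\ge|1-r|$ for $r>0$. The second follows from (2.1).

**The measure.** For the rest of this section, $k$ lies in the region

$$|\sigma|\le A,\qquad a^{1/3}\le y\le\sqrt{2\pi a}-c.\tag{2.4}$$

There $\Theta=1+O(e^{-a})$. By (1.1), Lemma 2.1 b), and the reflection and duplication formulas for $\Gamma$,

$$\mathfrak G^\sharp(k)=(a/4)^{1/2-k}\sin(\pi k)\Gamma(s)\,e^{O(y^2/a)},\qquad
|\sin(\pi k)\Gamma(s)|\asymp y^\sigma e^{\pi y/2}.\tag{2.5}$$

**Lemma 2.2.** *Let $z=x^2/a$. Assume that $|z|\ge\pi$ and $\sqrt{2\pi a}\le\Im(2x)\le a^{4/5}$. Then, with principal branches,*

$$\frac{\delta_k(x)}{\mathfrak G^\sharp(k)}=\frac{2(-z)^k}{\sqrt a\,\sin(\pi k)\Gamma(s)}
\exp\Bigl(\int_0^k\log\Bigl(1-\frac{\kappa^2}{4az}\Bigr)d\kappa+O\Bigl(\frac{y(y+|z|)}a\Bigr)\Bigr).$$

*Proof.* By the definition of $E$,

$$\delta_k(x)=a^{-2k}\,\frac{\Gamma(k+2x)\Gamma(k-2x)}{\Gamma(2x)\Gamma(-2x)}\cdot\frac{E(2x)E(-2x)}{E(k+2x)E(k-2x)}.$$

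The logarithm of the last fraction is $-k(k-1)/(2a)+O(y|z|/a)$, by Lemma 2.1 b).

The logarithm of the other fraction is $\int_0^k(\psi(\kappa+2x)+\psi(\kappa-2x))\,d\kappa$, where $\psi=\Gamma'/\Gamma$. On the segment of integration, $|\Im(\kappa\pm2x)|\ge c$ and $|\kappa^2/(4x^2)|\le2/3$. For $|\Im w|\ge c$, the Stirling and reflection formulas give

$$\psi(w)=\log w-\frac1{2w}+O\bigl(|w|^{-2}+e^{-2\pi|\Im w|}\bigr).$$

The two logarithms add up to $\log(-4az)+\log(1-\kappa^2/(4az))$. The remaining terms contribute $O(y^2/|x|^2+e^{-2\pi(\sqrt{2\pi a}-y)})$, which is $O(y^2/a)$. Finally, divide by (2.5). ∎

**The leading residue.** The poles of $f(x)=(e^{x^2/a}+1)^{-1}$ in the first quadrant are $x_m=\sqrt{\pi iam}$ for odd $m>0$. The residues are $-a/(2x_m)$. We put

$$T_m(k)=\frac{\pi a}{2x_m}\,\frac{\delta_k(x_m)}{\mathfrak G^\sharp(k)},\qquad
\Omega_m(k)=\int_0^k\log\Bigl(1+\frac{i\kappa^2}{4\pi am}\Bigr)d\kappa.$$

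The classical functional equation reads

$$\zeta_+(s)=\chi_+(s)(1-2^{s-1})\zeta(1-s),\qquad
\chi_+(s)=-\frac{\pi^s}{\cos(\pi s/2)\Gamma(s)},\qquad|\chi_+(s)|\asymp y^{-\sigma}.$$

For $m=O(y)$, Lemma 2.2 gives

$$T_m(k)=\chi_+(s)\,m^{k-1/2}\exp\bigl(\Omega_m(k)+O(y^2/a)\bigr).\tag{2.6}$$

Here we used that $e^{-\pi is/2}\cos(\pi s/2)/\cos(\pi s)=1+O(e^{-\pi y})$. Note also that $\Omega_m(k)=\Omega_m(iy)+O(1)$, and

$$\Omega_m(iy)=\int_0^y\arctan\frac{v^2}{4\pi am}\,dv+\frac i2\int_0^y\log\Bigl(1+\frac{v^4}{16\pi^2a^2m^2}\Bigr)dv.\tag{2.7}$$

Set

$$\lambda=\lambda(y)=\frac{y^3}{12\pi a},\qquad\Lambda=\Re\,\Omega_1(iy),\qquad\sigma_\pm=\max(\pm\sigma,0).$$

Since $v^2/(4\pi a)\le1/2$, we have $4\lambda/5\le\Lambda\le\lambda$. Moreover, $\Lambda=\lambda+O(1)$ for $y\le a^{2/5}$. Formula (2.6) gives

$$|T_1(k)|\asymp y^{-\sigma}e^\Lambda,\qquad \frac{T_1'}{T_1}(k)=-\log y+O(1)\quad\text{for }y\ge2a^{1/3}.\tag{2.8}$$

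For the derivative, apply Cauchy's inequality to the error in the exponent, with $A+1$ and $c/2$ in place of $A$ and $c$.

**Proposition 2.3.** *Uniformly in the region (2.4),*

$$F(k)=\zeta_+(s)+T_1(k)+O\bigl(y^{\sigma_-}e^{\Lambda-\lambda/2}\bigr).\tag{2.9}$$

*Proof.* Let $M=2\lceil y\rceil$ and $V=\sqrt{\pi aM/2}$. We integrate $f\delta_k/(2i\mathfrak G^\sharp)$ around the half-strip

$$\Re x>-A-1,\qquad0<\Im x<V.$$

The poles inside are the points $(k+j)/2$ for $j\ge0$, and the $x_m$ with odd $m<M$. So the integral equals $F-\sum_{m<M}T_m$.

The lower and left sides contribute $a^{O(1)}e^{-\pi y/2}$, by (2.2), (2.3) and (2.5).

On the upper side, write $x=u+iV$. It meets the diagonal at $z=\pi iM$, midway between two poles of $f$. If $|\Re z|\le1$ on this side, then $|\Im z-\pi M|<\pi/2$. Hence

$$|f(x)|\ll\min\bigl(1,\,e^{-(u^2-V^2)/a}\bigr).$$

Next,

$$|(-z)^k|=|z|^\sigma e^{2y\arctan(u/V)}\le|z|^\sigma e^{\pi y/2+y(u-V)/V}.$$

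The integral in the exponent in Lemma 2.2 is $O(y^3/(aM))=O(1)$. The error there is $O(1)$ for $u\le V$, and $O(1)+o((u^2-V^2)/a)$ for $u\ge V$. In the latter case, $(u^2-V^2)/a\ge2\pi y(u-V)/V$. So on the whole upper side the integrand is $O(a^{-1/2}e^{-y|u-V|/V})$. Since $V\asymp\sqrt{ay}$, we get

$$F(k)=\sum_{m<M,\ m\text{ odd}}T_m(k)+O(y^{-1/2}).\tag{2.10}$$

For bounded $\Re w$, $|\Im w|=y$ and $y\le N\le3y$, one has $\zeta(w)=\sum_{n\le N}n^{-w}+O(N^{-\Re w})$. This is the Euler–Maclaurin formula with $\lceil\log y\rceil$ correction terms. Taking $w=1-s$ and $N=M,\,M/2$ gives the classical counterpart of (2.10):

$$\zeta_+(s)=\chi_+(s)\sum_{m<M,\ m\text{ odd}}m^{k-1/2}+O(y^{-1/2}).\tag{2.11}$$

Suppose that $y\le a^{2/5}$. Then $\Omega_m(k)=\lambda/m+O(1/m)$. Subtracting (2.11) from (2.10) and using (2.6), we find

$$F-\zeta_+-T_1\ \ll\ y^{-1/2}+y^{-\sigma}+y^{-\sigma}e^{\lambda/3}\sum_{3\le m<M}m^{\sigma-1/2}\Bigl(\frac\lambda m+\frac{y^2}a\Bigr).$$

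The sum is $O(y^{\sigma_+}(\lambda+y^{5/2}/a))=O(y^{\sigma_+}\lambda)$. This gives (2.9).

Suppose that $y>a^{2/5}$, so that $\lambda\gg a^{1/5}$. For $0\le u\le1/2$ we have $\arctan u-\arctan(u/3)\ge8u/15$. By (2.7), $\Re\,\Omega_m\le\Lambda-8\lambda/15+O(1)$ for all $m\ge3$. Hence these terms of (2.10), together with $\zeta_+(s)$, are at most $a^{O(1)}e^{\Lambda-8\lambda/15}$. This gives (2.9) again. ∎

## 3. Zeros on the line

We now prove Theorem 1.1.

**The size of the threshold.** We claim that

$$\sqrt{\frac{\log a}{\log\log a}}\ \ll\ \frac{L(a)^3}a\ \le\ (4\pi\mu(1/2)+o(1))\log a.\tag{3.1}$$

By [S], every interval $[T,2T]$ with large $T$ contains a point $t$ where $\log|\zeta(1/2+it)|\ge\frac12\sqrt{\log T/\log\log T}$. Choose $T$ so that this bound equals $\lambda(2T)$. Then $L(a)\ge T$, which is the first inequality.

On the other hand, $L^3/(12\pi a)\le(\mu(1/2)+o(1))\log L$. This forces $\log L\le(1/3+o(1))\log a$, and the second inequality follows.

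Bourgain [B] proved that $\mu(1/2)\le13/84$, and $4\pi\cdot13/84<1.95$. So for $\varepsilon=0.01$ the lower limit in (1.3) is less than

$$y_1=(2a\log a)^{1/3}.$$

It is therefore enough to prove a) for the region (1.3).

**The residue dominates.** Let $y\ge L((1+\varepsilon)a)+\frac12\log a$ in (2.4). By (3.1), $\lambda\to\infty$ uniformly. We show that

$$F(k)=T_1(k)+O\bigl(y^{\sigma_-}e^{\Lambda-\varepsilon\lambda/2}\bigr).\tag{3.2}$$

For $y>a^{2/5}$ this follows from (2.9), because $\zeta_+(s)\ll a^{O(1)}$.

Let $y\le a^{2/5}$. Apply the maximum principle to $\zeta(1/2+\kappa)\,e^{(\kappa-k)^2}(\kappa-1/2)/(\kappa+1)$ in the strip $0\le\Re\kappa\le A+1$. For $\sigma\ge0$ it gives

$$|\zeta(s)|\ll1+\max_{v\in\mathbf R}|\zeta(1/2+iv)|\,e^{-(v-y)^2}.$$

The points with $|v-y|>\frac12\log a$ contribute $O(1)$. At the other points, the definition of $L$ gives

$$\log|\zeta(1/2+iv)|\le\lambda(v)/(1+\varepsilon)\le(1-\varepsilon/2)\lambda(y).$$

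Using the functional equation for $\sigma<0$, we get $\zeta_+(s)\ll y^{\sigma_-}e^{(1-\varepsilon/2)\lambda}$. This proves (3.2).

**Comparing the two halves.** By (2.8) and (3.2), $F=T_1(1+o(1))$ for $-A\le\sigma\le2/\log y$. So $F$ has no zeros there. Since $c$ is arbitrary, Cauchy's inequality applies throughout (1.3) and gives

$$\frac{F'}F(k)=-(1+o(1))\log y\qquad\text{for }|\sigma|\le1/\log y.\tag{3.3}$$

Therefore

$$|F(\sigma+iy)|<|F(-\sigma+iy)|\tag{3.4}$$

for $0<\sigma\le1/\log y$. For $1/\log y\le\sigma\le A$, the same formulas (2.8) and (3.2) show that

$$|F(\sigma+iy)|\le(e^{-1}+o(1))|T_1(iy)|,\qquad|F(-\sigma+iy)|\ge(e-o(1))|T_1(iy)|.$$

So (3.4) holds for all $0<\sigma\le A$. Its right-hand side equals $|F(-k)|$. Hence all zeros of $H$ in (1.3) are imaginary.

On the axis, $H(iy)=2i\,\Im F(iy)$. At a zero of $H$, the value $F(iy)$ is real and nonzero. Thus

$$H'(iy)=2F(iy)\,\Re\frac{F'}F(iy)\ne0$$

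by (3.3). Part a) is proved.

**Counting.** By (3.3), $\arg F(iy)$ is strictly decreasing for $y\ge y_1$. The zeros of $H$ are the points where it belongs to $\pi\mathbf Z$. By (2.6) and Stirling's formula, a continuous branch is

$$\arg F(iy)=-y\log\frac y{\pi e}+\Im\,\Omega_1(iy)+O(1).$$

In view of (2.7), part b) will follow once we show that only $O(y_1\log a)$ zeros in the critical strip lie below $y_1$.

By (1.1) and Lemma 2.1 b),

$$F(k)=\frac{a^{-k}\,\Gamma(k+1)\,J(k)}{2\sqrt{\pi a}\;\Theta(k)E(k+1)}.$$

So $\sin(\pi k)H(k)$ is holomorphic for $|k|\le6y_1$. On the boundary circle, the product in the $j$-th term of (1.2) is bounded by

$$\prod_{l\le j}\bigl(1+O(y_1/l)\bigr)\le(j+2)^{O(y_1)}.$$

The other factors of that term are together $O(ae^{-j^2/(5a)})$, because $y_1=o(\sqrt a)$. Hence $\log|\sin(\pi k)H(k)|\le O(y_1\log a)$ in the disc.

At $k_0=1+iy_1$ we have $|\sin(\pi k_0)H(k_0)|\ge1$, by (2.8) and (3.2). Jensen's formula for the circle $|k-k_0|=4y_1$ now gives the required bound. ∎

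## 4. Exceptional zeros

We turn to Theorem 1.2. The aim is to show that a large value of $\zeta$ forces a zero of $H$ off the line.

**Reduction to the classical zeta.** Let $1/\log y\le\sigma\le2$ and $y\le a^{2/5}$, and let $\lambda(y)$ exceed a sufficiently large constant. By Proposition 2.3,

$$H(k)-H_\infty(k)=T_1(k)-\overline{T_1(-\sigma+iy)}+O(y^\sigma e^{\lambda/2}).$$

By (2.8), the modulus of the first term is at most half that of the second. Therefore $|H-H_\infty|\asymp y^\sigma e^\lambda$.

Write $\zeta(s)=\chi(s)\zeta(1-s)$. Then

$$H_\infty(k)=\zeta(s)\Bigl(1-2^{1-s}-\frac{1-2^s}{\chi(s)}\Bigr).$$

In our range $|1-2^{1-s}|\le|1-2^s|\asymp1$. Also $|\chi(s)|\sim(y/2\pi)^{-\sigma}$, so $|\chi(s)|\le1/2$. Hence $|H_\infty|\asymp y^\sigma|\zeta(s)|$.

It follows that $g=H_\infty/(H-H_\infty)$ is holomorphic in this range, and

$$|g(k)|\asymp e^{-\lambda(y)}|\zeta(1/2+k)|,\qquad H(k)=0\iff g(k)=-1.\tag{4.1}$$

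Recall that $\zeta(1/2+k)\ll\log y$ for $\sigma\ge1/2$. Consequently,

$$H(k)\ne0\quad\text{if }1/2\le\sigma\le2\text{ and }\lambda(y)\ge2\log\log y.\tag{4.2}$$

**Proof of (1.5).** For $\sigma_0=0$, the inequality $\le$ follows from Theorem 1.1 and (3.1), since $\varepsilon$ is arbitrary.

Let $\sigma_0>0$ and consider a zero with $\sigma_0<\sigma<1/2$. Its ordinate is at most $y_1$, by Theorem 1.1. Either $\lambda(y)$ is bounded, or (4.1) applies and gives $e^{\lambda(y)}\ll y^{\mu(1/2+\sigma_0)+o(1)}$. Both cases yield the inequality $\le$.

Conversely, let $b$ be any number greater than the left-hand side of (1.5). Given a large $t$, define $a$ by $t^3=b\,a\log a$. Then

$$Y_{\sigma_0}(a)<t-1,\qquad e^{\lambda(t)}=t^{b/(4\pi)+o(1)}.$$

Also $\lambda(y)=\lambda(t)+O(1)$ for $|y-t|\le1$.

Fix a small $\delta>0$ and consider discs centered at $1+it$. By (4.1), (4.2) and the definition of $Y_{\sigma_0}$, the function $1+g$ has no zeros in the disc of radius $1-\sigma_0-\delta$. Let $\varphi=\log(1+g)$ be the branch that is small at the center. We have two bounds for it.

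- In the disc of radius $1/4$ the zeta function is bounded, so $\varphi\ll e^{-\lambda(t)}$.
- Everywhere $\Re\varphi\le O(\log t)$. By the Borel–Carathéodory theorem, $\varphi\ll_\delta\log t$ in the disc of radius $1-\sigma_0-2\delta$.

The first bound is a negative power of $t$. Hence the three circles theorem gives $\varphi=o(1)$ in the disc of radius $1-\sigma_0-3\delta$. In particular, $g(\sigma_0+3\delta+it)=o(1)$. By (4.1),

$$\zeta(1/2+\sigma_0+3\delta+it)\ll t^{b/(4\pi)+o(1)}.$$

This holds for all large $t$, so $4\pi\mu(1/2+\sigma_0+3\delta)\le b$. Let $\delta\to0$ and use the continuity of $\mu$. ∎

**Two omitted values.** The preceding argument only detects values of $\zeta$ as large as a power of $t$. Under the Riemann hypothesis $g$ also omits $0$, and we can use the following form of Schottky's theorem.

**Lemma 4.1.** *Let $g$ be holomorphic in $|w|<1$ and omit $0$ and $-1$. If $|g(0)|\le e^{-K}$ with $K$ sufficiently large, then*
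$$\log|g(w)|\le3+\frac{27}{K(1-|w|)}.$$

*Proof.* The modular function

$$\mathsf m(\tau)=16p\prod_{n\ge1}\Bigl(\frac{1+p^{2n}}{1+p^{2n-1}}\Bigr)^8,\qquad p=e^{\pi i\tau},$$

is a universal covering of $\mathbf C\setminus\{0,1\}$ by the upper half-plane. So $-g=\mathsf m\circ\tau$ for a holomorphic function $\tau(w)$. Since $\mathsf m$ is invertible as a function of $p$ near $0$, the lift can be chosen with $\Im\tau(0)\ge K/\pi$. Harnack's inequality gives $\Im\tau(w)\ge K(1-|w|)/(2\pi)$. Finally,

$$\log|\mathsf m(\tau)|\le\log16-8\sum_{n\ge1}\log(1-|p|^n)\le\log16+\frac{4\pi}{3\,\Im\tau}.\qquad∎$$

**Proof of (1.6).** The upper bound is Theorem 1.1. For the lower bound, let $t=L((1-\varepsilon)a)$ and $\lambda=t^3/(12\pi a)$. By the definition of $L$ and (3.1),

$$\log|\zeta(1/2+it)|\ge(1+\varepsilon)\lambda,\qquad(\log t)^{2/5}\le\lambda\ll\log t.\tag{4.3}$$

Suppose that $Y(a)<t-1$. Consider the disc of radius $1-2/\log t$ centered at $1+it$. There $g$ omits $-1$, by this assumption and (4.2). It omits $0$ by (4.1) and the Riemann hypothesis. At the center, $g\ll e^{-\lambda}$.

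Apply Lemma 4.1 at the point $\sigma_1+it$, where $\sigma_1=(\log t)^{-3/4}$. Together with (4.1), it gives

$$\log|\zeta(1/2+\sigma_1+it)|\le\lambda+O\Bigl(1+\frac1{\sigma_1\lambda}\Bigr).$$

Under the Riemann hypothesis, the Hadamard product shows that $|\xi(1/2+\sigma+it)|$ increases with $\sigma\ge0$. By Stirling's formula, $|\zeta(1/2+it)|\ll t^{\sigma_1/2}|\zeta(1/2+\sigma_1+it)|$. Thus

$$\log|\zeta(1/2+it)|\le\lambda+O\Bigl(\frac{(\log t)^{3/4}}\lambda+(\log t)^{1/4}\Bigr)=(1+o(1))\lambda.$$

This contradicts (4.3). ∎

## 5. The periodic case

It remains to prove Theorem 1.3. Let $R=\mathfrak Z^{im}/\mathfrak G^{im}$. Here the dominant contribution is the Gaussian integral itself.

**Proposition 5.1.** *Uniformly for $|\sigma|\le A$ and $\sqrt a\le y\le\pi a$,*

$$R(k)=1+O\bigl(a^{O(1)}e^{-y^2/(50a)}\bigr).\tag{5.1}$$

*Proof.* The poles of $\delta_k$ lie in two families,

$$(k+\mathbf Z_+)/2+\pi ia\mathbf Z\qquad\text{and}\qquad-(k+\mathbf Z_+)/2+\pi ia\mathbf Z,$$

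where $\mathbf Z_+=\{0,1,\dots\}$. The integrals (1.7) are continued by bending the path so that the first family stays on its right and the second on its left. A collision of two such poles produces at most a simple pole in $k$.

Assume first that $k$ is at distance at least $1/8$ from $\pi ia+\mathbf Z/2$. Then the two families are at distance at least $1/8$ from each other. Displacements of size $O(1)$ keep the path at a distance $\gg1$ from both.

Put $\gamma=e^{x^2/a}$. The integrands are even, so

$$\mathfrak Z^{im}-\mathfrak G^{im}=i\int_0^{i\infty}\frac{\gamma^2}{1+\gamma}\,\delta_k\,dx.$$

As before, let $\beta=y/a$ and $\omega=2x/a$. By Lemma 2.1 a) and (2.1),

$$\log|\mathfrak G^{im}|=a(3\beta^2/4-\pi\beta/2)+O(\log a).$$

So for bounded $\Re\omega$, estimate (2.2) gives $|\gamma^2\delta_k/\mathfrak G^{im}|\le a^{O(1)}e^{a\Psi(\omega)}$, where

$$\Psi(\omega)=U(\omega)+\tfrac12\Re(\omega^2)-\tfrac34\beta^2+\tfrac\pi2\beta.$$

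We shall find a path on which $\Psi\le-\beta^2/50$ and $|1+\gamma|\gg1/a$. It will end along the imaginary axis, where the Gaussian controls the tail.

*Case $2.2\le\beta\le\pi$.* We keep the imaginary axis. By (2.3), $U(i\vartheta)-\vartheta^2/2\le0$. Therefore $\Psi\le-\beta^2(3/4-\pi/4.4)\le-\beta^2/50$.

*Case $\beta<2.2$.* In the $\omega$-plane we take the broken line

$$0\ \to\ \sqrt\beta\,(-1+i)\ \to\ -\sqrt\beta+\pi i\ \to\ \pi i\ \to\ i\infty.$$

The poles of $(1+\gamma)^{-1}$ lie on the diagonals, so we raise the first leg by $1$ in the $x$-plane. Then $\Re(x^2)\le-1$ from the point $x=i$ onward, and $|1+\gamma|\gg1/a$. This displacement costs only a factor $a^{O(1)}$. The lowest row of the second family in the upper half-plane is $\Im\omega=2\pi-\beta>\pi$. Hence no pole is crossed.

Let $\omega=-u+iv$ with $0<u\le v\le\pi$, and put $D=v^2-u^2$. We have

$$(1-e^{-ir-\omega})(1-e^{-ir+\omega})=2e^{-ir}(\cos r-\cosh\omega),$$

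and $\Im(\cos r-\cosh\omega)\ge0$. By (2.1),

$$U(\omega)=\frac{\beta^2}2-\int_0^\beta\arg(\cos r-\cosh\omega)\,dr\ \le\ \frac{\beta^2}2-\beta\arg(1-\cosh\omega).\tag{5.2}$$

The arguments are taken in $[0,\pi)$; this branch is fixed by continuity from $v=\pi$, $r=0$. The product formula $1-\cosh\omega=-\frac{\omega^2}2\prod_{n\ge1}\bigl(1+\frac{\omega^2}{4\pi^2n^2}\bigr)^2$ gives

$$\arg(1-\cosh\omega)\ \ge\ 2\arctan\frac uv-\frac{uv/6}{1-D/(4\pi^2)}\ \ge\ 2\arctan\frac uv-\frac{uv}6-\frac{uvD}{18\pi^2}.$$

Consequently,

$$\Psi\le-\frac{\beta^2}4-\frac D2+\beta\Bigl(\frac\pi2-2\arctan\frac uv+\frac{uv}6+\frac{uvD}{18\pi^2}\Bigr).\tag{5.3}$$

On the first leg, $u=v\le\sqrt\beta$. So (5.3) gives $\Psi\le-\beta^2/12$.

On the second leg, $u=\sqrt\beta$ and $v=\sqrt\beta(1+r)$ with $r\ge0$. Here

$$D=\beta(2r+r^2),\qquad\frac\pi2-2\arctan\frac uv\le r,\qquad\frac{uv}{18\pi^2}<0.027.$$

Since $1/(2\beta)-0.027>0.2$, we obtain

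$$\Psi\le\beta^2\Bigl(-\frac1{12}+0.221\,r-0.2\,r^2\Bigr)\le-\frac{\beta^2}{50}.$$

On the last two legs, $U\le\beta^2/2$ by (5.2) and (2.3), and $\Re(\omega^2)\le\beta-\pi^2$. Hence

$$\Psi\le-\frac{\beta^2}4+\frac{(\pi+1)\beta-\pi^2}2\le-\frac{\beta^2}4.$$

This proves (5.1) outside the excluded discs. The function $R$ is periodic and real on $\mathbf R$, so the estimate holds on their entire boundaries. Inside them, the possible poles of $\mathfrak Z^{im}$ are simple and lie in $\pi ia-\mathbf Z_+/2$. By (1.7), $\mathfrak G^{im}$ has a pole at each of these points and has no zeros nearby. So $R$ is holomorphic there, and the maximum principle completes the proof. ∎

**Symmetrization.** Let $y_2=C\sqrt{a\log a}$. We apply the proposition with $A+2$ in place of $A$. For $C$ large enough, it gives $R=1+O(1/a)$ and $R'=O(1/a)$ when $|\sigma|\le A+1$ and $y_2\le y\le\pi a$. In particular, $\mathfrak Z^{im}$ has no zeros there.

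By (1.7) and (1.8),

$$S(k)=\sqrt{\pi a}\;a^k(1-q^k)\frac{\langle1\rangle}{\langle k+1/2\rangle}\,R(k).$$

The logarithmic derivative of $\langle k+1/2\rangle$ is $a^{-1}\sum_{j\ge0}(q^{-k-j-1/2}-1)^{-1}$. Comparison with the integral shows that it equals $-\log(1-q^k)+O(1/y)$. Therefore, in this region,

$$\Re\frac{S'}S(k)=\log\Bigl(2a\sin\frac y{2a}\Bigr)+O(1/y)\ \gg\ \log a.\tag{5.4}$$

Hence $|S(k)|>|S(-k)|$ for $\sigma>0$, and the zeros of $\mathfrak Z^{sym}$ are imaginary. At such a zero, the derivative of $\mathfrak Z^{sym}$ is $2S(iy)\,\Re(S'/S)(iy)\ne0$. This proves a).

**Counting.** We have $\mathfrak Z^{sym}(iy)=2\Re S(iy)$. By (5.4), the number of zeros with $y_2\le y\le\pi a$ is

$$\frac1\pi\int_{y_2}^{\pi a}\log\Bigl(2a\sin\frac y{2a}\Bigr)dy+O(\log a)=a\log a+O(y_2\log a).$$

To bound the number of lower zeros, consider the rectangle $|\sigma|\le d$, $|y|\le3y_2$. Here $d\in1/4+\mathbf Z$ is chosen with $\sqrt a-1<d\le\sqrt a$.

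For $k$ in this rectangle, a path separating the two families can be drawn in the strip $|\Re x|\le d/2+1$. In that strip the kernel $(e^{-x^2/a}+1)^{-1}$ is holomorphic and is $O(e^{-(\Im x)^2/a})$. The families collide only for $k\in\mathbf Z/2$, and the factor before $\mathfrak Z^{im}$ in (1.8) is holomorphic in the rectangle. So

$$\Xi(k)=\sin(2\pi k)\,\mathfrak Z^{sym}(k)$$

is holomorphic there.

For $k$ on the boundary, the path can be kept at a distance $\gg1$ from the poles. Apply Lemma 2.1 a) to $\delta_k$ and to the factor in (1.8). For $\Re w=O(a)$, each unit step changes $a\ell(w/a)$ by $O(\log a)$. This gives $\log|\Xi|\le O(y_2\log a)$ on the boundary. At $k_0=1+2iy_2$, the same lemma and (5.4) give $\log|\Xi(k_0)|\ge-O(y_2\log a)$.

Let $G$ be the Green function of the rectangle with pole $k_0$. By the Poisson–Jensen formula, the sum of $G$ over the zeros of $\Xi$ is $O(y_2\log a)$. Harnack's inequality along a chain of $O(\sqrt{\log a})$ discs of radius $\asymp\sqrt a$ shows that $G\ge\exp(-O(\sqrt{\log a}))$ for $|\sigma|\le1/2$, $|y|\le y_2$. So this set contains $O(a^{1/2+\varepsilon})$ zeros. Theorem 1.3 is proved. ∎
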